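\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\enc}{\mathsf{Mult}}
\newcommand{\Sample}{\mathsf{Sample}}

\title{List recovery of univariate multiplicity codes\\ in time proportional to the worst-case list size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
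Goyal, Harsha, Kumar and Shankar showed that univariate multiplicity codes of rate $R$ can be list recovered from agreement $R+\eps$ in time nearly linear in the block length $n$. For input lists of size $\ell$, their running time carries a factor $(\ell/\eps)^{O((1+\log \ell)/\eps)}$, which Goyal and Guruswami lowered to $\poly(\ell/\eps)\cdot\ell^{O((\log\ell)/\eps)}$. The best known lower bound is the size of the output, which can contain $\ell^{R/\eps}$ codewords.

We close this gap. For multiplicity $s\ge 16\ell/\eps^3$, we give a randomized algorithm running in time $n\cdot\ell^{R/\eps}\cdot\poly(s,\log|\F|)$. Its analysis also gives a new bound on the list size, which tends to $\frac{1-R}{\eps}\,\ell^{1+R/\eps}$ as $s$ grows. The main ingredient is a polynomial time sampler that works for every subspace design, and hence also for Folded Reed-Solomon codes. Finally, we give a counterexample to a conjecture of Chen and Zhang on the exact tradeoff between rate, radius and list size.
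\end{abstract}

\section{Introduction}

In the list recovery problem for a code $\mathcal C\subseteq\Sigma^n$, we are given sets $E_1,\dots,E_n\subseteq\Sigma$ of size at most $\ell$. We must find every codeword $c$ that satisfies $c_i\in E_i$ on a prescribed fraction of the coordinates, called the \emph{agreement}. The case $\ell=1$ is list decoding. A code of rate $R$ can have short output lists only if the agreement is at least about $R$. Folded Reed-Solomon (FRS) codes and univariate multiplicity codes reach this limit: they can be list recovered in polynomial time from agreement $R+\eps$ \cite{GR08,GW13,Kop15}, and the output list has size independent of $n$ \cite{KRSW23,Tam24}.

Much recent work concerns the size of this list. For $\ell=1$, Chen and Zhang \cite{CZ25} proved the optimal bound, which is about $(1-R)/\eps$. For $\ell\ge2$ they showed that the list can have size $\ell^{\Omega(R/\eps)}$, and this holds for all linear codes \cite{LMS25,LS25}, though not for suitable nonlinear subcodes \cite{BCC26}. The best upper bound is due to Brakensiek, Chen, Dhar and Zhang \cite{BCDZ25}. Using a discrete Brascamp--Lieb inequality, they proved that for large multiplicity or folding parameter the list has size at most about
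\begin{equation}\label{eq:bcdz}
\Big(\frac{\ell}{R+\eps}\Big)^{1+R/\eps}.
\end{equation}

Algorithms have lagged behind these bounds. Building on their list decoder \cite{GHKS24}, Goyal, Harsha, Kumar and Shankar \cite{GHKS25} gave a list recovery algorithm whose running time is nearly linear in $n$, with a factor $(\ell/\eps)^{O((1+\log\ell)/\eps)}$. Ashvinkumar, Habib and Srivastava \cite{AHS25} obtained a polynomial dependence on $1/\eps$ for $\ell=1$. Goyal and Guruswami \cite{GG25} extended their method to list recovery and obtained the factor $\poly(\ell/\eps)\cdot\ell^{O((\log\ell)/\eps)}$. To our knowledge this is the best to date, and it is quasi-polynomial in $\ell$. Both \cite{BCDZ25} and \cite{GG25} ask whether \eqref{eq:bcdz} can be made algorithmic.

We answer this question, and go below \eqref{eq:bcdz} to the exponent $R/\eps$ of the lower bound.

\begin{theorem}[Main result]\label{thm:main}
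Let $\ell,k,n,s$ be positive integers, let $R=k/(sn)$, and let $\eps>0$ satisfy $R+\eps\le1$ and $s\ge16\ell/\eps^2$. Put $\eps'=\eps-4\ell/(\eps s)$, so that $\eps'\ge 3\eps/4$. Let $\F$ be a finite field of characteristic greater than $k$.

Given $S\subseteq\F$ with $|S|=n$ and sets $E_\alpha\subseteq\F^s$ with $|E_\alpha|\le\ell$ for $\alpha\in S$, let $\calL$ be the set of $f\in\F[X]$ of degree less than $k$ such that
\[
\big(f(\alpha),f^{(1)}(\alpha),\dots,f^{(s-1)}(\alpha)\big)\in E_\alpha
\]
for at least $(R+\eps)n$ points $\alpha\in S$. Then
\[
|\calL|\le\frac{1-R}{\eps'}\cdot\ell^{(R+\eps)/\eps'},
\]
and a randomized algorithm outputs $\calL$ with probability at least $2/3$ in time $n\cdot\ell^{(R+\eps)/\eps'}\cdot\poly(s,\log|\F|)$. In particular, if $s\ge16\ell/\eps^3$, the running time is
\[
n\cdot\ell^{R/\eps}\cdot\poly(s,\log|\F|).
\]
\end{theorem}

The degree of the polynomial factor is an absolute constant, and $\ell$ and $1/\eps$ are both at most $s$. The algorithm never outputs a polynomial outside $\calL$, so repetition reduces the error probability.

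\begin{remark}[Optimality]\label{rem:opt}
For fixed $R,\eps,\ell,s$ with $R+\eps<1$ and large $n$, some inputs have $|\calL|\ge\ell^{R/\eps}$ (see Section~\ref{sec:lower}). Hence the last running time is within a factor $\poly(s,\log|\F|)$ of the time needed to write down the answer.
\end{remark}

\begin{remark}[List size]
As $s\to\infty$, our bound on $|\calL|$ tends to $\frac{1-R}{\eps}\ell^{1+R/\eps}$. This replaces the factor $(R+\eps)^{-(1+R/\eps)}$ in \eqref{eq:bcdz}, which is exponential in $1/\eps$ at constant rate, by $(1-R)/\eps$. By Bernoulli's inequality the new factor is never larger. The bound contains two known tight results as special cases: that of \cite{CZ25} for $\ell=1$, and the zero-error bound of \cite{BCDZ25} for $R+\eps=1$.
\end{remark}

\begin{remark}[FRS codes]
Our new step, Theorem~\ref{thm:prune}, uses only the subspace design property and so applies unchanged to FRS codes. The other step comes from \cite{GHKS25}, where it is proved for multiplicity codes and noted to carry over to FRS codes.
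\end{remark}

Chen and Zhang \cite[Conjecture 3.6]{CZ25} also proposed an exact tradeoff between rate, radius and list size for FRS codes. It holds in the zero-error case \cite{BCDZ25}, and the general case is listed as open in \cite{CCSZ26}. We show in Section~\ref{sec:lower} that it is false.

Two questions remain. We do not know how to derandomize the algorithm at comparable cost. We also do not determine the worst-case list size exactly: as $s\to\infty$, our upper and lower bounds differ by a factor of at most $\ell(1-R)/\eps$.

\subsection{An overview of the proof}

Following Guruswami and Wang \cite{GW13}, the algorithm has two steps.
\begin{itemize}
\item \textbf{Finding a small space.} Compute an affine space of dimension $O(\ell/\eps)$ that contains $\calL$. This takes nearly linear time by \cite{GHKS25}.
\item \textbf{Pruning.} Find the members of $\calL$ inside this space. All the exponential cost arises here, and this is the step we replace.
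\end{itemize}

Earlier pruning algorithms guess the symbols of a codeword one coordinate at a time, paying a factor $\ell$ for each guess. In \cite{GG25}, a guess shrinks the dimension by a factor $1-\Omega(\eps)$, which leads to about $(\log\ell)/\eps$ guesses. We instead determine the codeword one linear form at a time. Each form splits the input lists among its possible values, so later choices are made from smaller lists. The difficulty is to account for this gain with almost no loss, since there are $\ell/\eps$ steps and the lists contain errors.

We do so with a potential $\Phi$, defined in \eqref{eq:phi}. It depends on a vector $\lambda$ of weights on the coordinates, and on the fraction of each list that is consistent with the choices made so far. For $\ell=1$ it is the amount by which the weight of the consistent coordinates exceeds a threshold. In the absence of errors it resembles the weighted geometric mean in the Brascamp--Lieb inequality. We build a sampler that reaches each point with probability roughly
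\[
\frac{\text{potential at that point}}{\text{potential at the start}}.
\]

This guarantee composes. Suppose that the space $V$ has a subspace $U$ for which $V/U$ is still a subspace design under the weights $\lambda$. We can then sample a coset of $U$, and next a point of that coset. The intermediate potential cancels in the product of the two probabilities.

Such a subspace need not exist. We therefore write $\lambda$ as a convex combination of weight vectors for which it does, and pick one of them at random. The numerator above is convex in $\lambda$. After a rescaling of the lists, the denominator is linear in $\lambda$ on the relevant region. So the random choice costs nothing. The subspaces are found with an algorithm for non-commutative rank.

Several ideas here have precedents. Induction along a critical subspace, after moving the weights to create one, is the standard proof of Brascamp--Lieb inequalities \cite{BCCT08,CDKSY15}, and it is used in \cite{BCDZ25}. The link between these inequalities and non-commutative rank is from \cite{GGOW18}. Pruning with probabilities proportional to a potential appears in \cite{AHS25}. Sampling in proportion to a combinatorial upper bound is also used for database joins \cite{DLT23}, following the worst-case optimal join algorithms of \cite{NPRR18}.

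\subsection*{Organization}
Section~\ref{sec:prelim} collects definitions and known results. Section~\ref{sec:sampler} constructs the sampler. Section~\ref{sec:alg} derives the pruning algorithm and proves Theorem~\ref{thm:main}. Section~\ref{sec:lower} contains the lower bound and the counterexample.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
\begin{itemize}
\item $\F$ is a finite field with $q$ elements, and $U\le V$ means that $U$ is a subspace of $V$.
\item $[n]=\{1,\dots,n\}$, $t_+=\max\{t,0\}$ and $\ln0=-\infty$.
\item For $\lambda\in\R^n$ and $A\subseteq[n]$, we write $\lambda(A)=\sum_{j\in A}\lambda_j$. Vectors are compared coordinatewise.
\end{itemize}

\subsection{Univariate multiplicity codes}

\begin{definition}
Let $S\subseteq\F$ have size $n$. The multiplicity code with parameters $s,k$ encodes $f\in\F[X]$ of degree less than $k$ by the symbols
$\enc_s(f)|_\alpha=(f(\alpha),f^{(1)}(\alpha),\dots,f^{(s-1)}(\alpha))$ for $\alpha\in S$.
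The FRS code uses the symbols $(f(\alpha),f(\zeta\alpha),\dots,f(\zeta^{s-1}\alpha))$ instead, where $\zeta$ generates $\F^\times$ and the $sn$ points $\zeta^i\alpha$ are distinct. Both codes have rate $R=k/(sn)$.
\end{definition}

\begin{theorem}[Subspace design property \cite{GK16}]\label{thm:design}
Suppose that $\F$ has characteristic greater than $k$, and let $K_\alpha$ be the space of polynomials $f$ of degree less than $k$ with $\enc_s(f)|_\alpha=0$. Every space $U$ of such polynomials with $\dim U=d\le s$ satisfies
\[
\sum_{\alpha\in S}\dim(K_\alpha\cap U)\le\frac{d(k-1)}{s-d+1}.
\]
The same bound holds for FRS codes.
\end{theorem}

\subsection{Admissible weights and shrunk subspaces}

Let $V$ be a finite-dimensional space over $\F$ with subspaces $K_1,\dots,K_n$, which we call \emph{kernels}. A subspace $U$ inherits the kernels $K_j\cap U$, and the quotient $V/U$ inherits the kernels $(K_j+U)/U$. For $U\le U'\le V$, the modular law gives
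\begin{equation}\label{eq:modular}
\dim\big((K_j+U)/U\cap U'/U\big)=\dim(K_j\cap U')-\dim(K_j\cap U).
\end{equation}

\begin{definition}
A vector $\lambda\in\R_{\ge0}^n$ is \emph{admissible} for $V$ if
\[
\sum_j\lambda_j\dim(K_j\cap U)\le\dim U\qquad\text{for all }U\le V.
\]
A \emph{split} for $\lambda$ is a subspace $U\ne0,V$ such that $\lambda$ is admissible for $V/U$.
\end{definition}

Admissibility is preserved when we pass to a subspace or decrease the weights. A split remains a split when we decrease the weights. To find splits we use the following result.

\begin{theorem}[{\cite[Theorem 1.5 and Corollary 1.7]{IQS18}}]\label{thm:iqs}
Given a space $\calA$ of linear maps $\F^a\to\F^b$, a subspace $Z\le\F^a$ maximizing $\dim Z-\dim\calA(Z)$ can be found in deterministic polynomial time. Here $\calA(Z)$ is the span of the images of $Z$.
\end{theorem}

The cited statements are for square matrices, and the rectangular case follows by padding with zeros.

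\section{A sampler for subspace designs}\label{sec:sampler}

An \emph{instance} consists of a space $V$ of dimension $d\ge1$, kernels $K_1,\dots,K_n$, a rational admissible vector $\lambda$, and \emph{weighted lists} $g_j\colon V/K_j\to\Q_{\ge0}$. Each $g_j$ is given by its nonzero values, and its \emph{mass} $z_j=\sum_{y\in V/K_j}g_j(y)$ is at most $1$. A coordinate $j$ is \emph{full} if $z_j=1$. For $x\in V$ we write $g_j(x)=g_j(x+K_j)$ and $g(x)=(g_j(x))_j$, so that $g(x)\le z$.

For $y\in[0,1]^n$, define
\begin{equation}\label{eq:phi}
H_{\lambda,y}(a)=\sum_j\lambda_j(a+\ln y_j)_+-a,
\qquad
\Phi_\lambda(y)=\int_0^\infty H_{\lambda,y}(a)_+\,e^{-a}\,da .
\end{equation}
The goal of this section is the following theorem.

\begin{theorem}\label{thm:sampler}
There is a randomized algorithm that, given an instance and a rational $\eta\in(0,1)$, either fails or outputs a point of $V$, such that every $x\in V$ satisfies
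\[
\Phi_\lambda(z)\cdot\Pr[\text{the output is }x]\ \ge\ \Phi_{(1-\eta)\lambda}(g(x)).
\]
Its expected running time is polynomial in the size of the input and $1/\eta$.
\end{theorem}

Throughout the section, $\kappa=1-1/M$ for an integer $M\ge2$ chosen in Section~\ref{sec:samplerproof}. ``Polynomial time'' means polynomial in the size of the input and $M$. The algorithm is built from three procedures. The first rescales the lists so that the full coordinates have weight greater than $1$.

\begin{proposition}\label{prop:rescale}
Given an instance with $\Phi_\lambda(z)>0$, we can compute in polynomial time positive multiples $g'_j$ of the $g_j$, with masses $z'_j\le1$, such that the following hold. Full coordinates remain full, and the set $C=\{j:z'_j=1\}$ has $\lambda(C)>1$. Moreover, for all $x\in V$ and $0\le\nu\le\lambda$,
\[
\frac{\Phi_\nu(g'(x))}{\Phi_\lambda(z')}\ \ge\ \frac{\Phi_{\kappa^2\nu}(g(x))}{\Phi_\lambda(z)}.
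\]
\end{proposition}

The second procedure handles dimension one.

\begin{proposition}\label{prop:line}
Suppose that $d=1$ and the set $C$ of full coordinates has $\lambda(C)>1$. We can compute in polynomial time a function $p\colon V\to\Q_{\ge0}$ with $\sum_xp(x)=\Phi_\lambda(z)$ and $p(x)\ge\Phi_\lambda(g(x))$ for all $x$.
\end{proposition}

The third moves the weights until a split appears or the full coordinates become too light.

\begin{proposition}\label{prop:decompose}
Suppose that $d\ge2$, that $\lambda$ is admissible, and that $C\subseteq[n]$ has $\lambda(C)\ge1$. We can compute in polynomial time a convex combination $\lambda=\sum_ip_i\lambda^i$ of at most $n$ nonnegative rational vectors such that, for each $i$,
\begin{enumerate}
\item $\lambda^i(C)\ge1$ and $\kappa^2\lambda^i$ is admissible;
\item either $\kappa^2\lambda^i(C)\le1$, or the algorithm also returns a split for $\kappa^2\lambda^i$.
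\end{enumerate}
\end{proposition}

\subsection{Properties of the potential}

The function $H_{\lambda,y}$ is convex and vanishes at $0$. So there is a \emph{threshold} $a^*\in[0,\infty]$ such that $H_{\lambda,y}(a)\le0$ for $0\le a\le a^*$ and $H_{\lambda,y}(a)>0$ for $a>a^*$. Looking at the slope for large $a$, we see that
\begin{equation}\label{eq:positive}
\Phi_\lambda(y)>0\iff a^*<\infty\iff\lambda(\{j:y_j>0\})>1.
\end{equation}

For $b\ge0$ and $t\in[0,1]$, let
\[
\psi_b(t)=\int_b^\infty(a+\ln t)_+\,e^{-a}\,da=
\begin{cases}t&\text{if }t\le e^{-b},\\ e^{-b}(1+b+\ln t)&\text{if }t\ge e^{-b}.\end{cases}
\]
This function is nondecreasing and concave, and $0\le\psi_b(t)\le t$. The integral also shows that $u\mapsto\psi_b(e^{-u})$ is convex, which gives
\begin{equation}\label{eq:psi}
\psi_b(t)+\psi_b(t')-\psi_b(1)\le\psi_b(tt')\le tt'\qquad\text{for }t,t'\in[0,1].
\end{equation}
Since $H_{\lambda,y}$ is positive exactly on $(a^*,\infty)$,
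\begin{equation}\label{eq:sup}
\Phi_\lambda(y)=\sup_{b\ge0}\int_b^\infty H_{\lambda,y}(a)e^{-a}\,da
=\sup_{b\ge0}\Big(\sum_j\lambda_j\psi_b(y_j)-\psi_b(1)\Big).
\end{equation}

\begin{lemma}\label{lem:phi}
The potential has the following properties.
\begin{enumerate}
\item[(a)] $\Phi_\lambda(y)$ is nondecreasing in $\lambda$ and in $y$, and convex in $\lambda$.
\item[(b)] $\Phi_{\kappa\lambda}(y)\le\kappa\,\Phi_\lambda(y)$ and $\Phi_{\kappa\lambda}(y)\le\Phi_\lambda(\kappa y)$.
\item[(c)] If $\lambda(\{j:y_j=1\})\ge1$, then $\Phi_\lambda(y)=\sum_j\lambda_jy_j-1$.
\item[(d)] If $\lambda(\{j:y_j\ge1/\ell\})\ge\Lambda>1$, then $\Phi_\lambda(y)\ge(\Lambda-1)\,\ell^{-\Lambda/(\Lambda-1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) and the first inequality in (b) follow from \eqref{eq:sup}. So does the second inequality in (b), since $\psi_b(\kappa t)\ge\kappa\psi_b(t)$ by concavity. In (c) we have $H_{\lambda,y}\ge0$, so the supremum in \eqref{eq:sup} is attained at $b=0$, where $\psi_0(t)=t$. In (d) we have $H_{\lambda,y}(a)\ge(\Lambda-1)(a-a_0)$ with $a_0=\Lambda\ln\ell/(\Lambda-1)$. Integrating over $a\ge a_0$ gives $(\Lambda-1)e^{-a_0}$.
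\end{proof}

\subsection{Rescaling the lists}

\begin{proof}[Proof of Proposition~\ref{prop:rescale}]
Let $\delta=\ln(1/\kappa)$. Multiply each nonzero $g_j$ by a factor in $(\kappa,1]$ so that its mass becomes a power of $\kappa$. Call the resulting lists $\tilde g_j$ and their masses $\tilde z_j=e^{-u_j}$. Each $u_j$ is a nonnegative integer multiple of $\delta$ or is infinite, and $u_j=0$ if $j$ was full.

Let $a^*$ be the threshold of $H_{\lambda,\tilde z}$, which is finite by \eqref{eq:positive}. Let $b$ be the largest integer multiple of $\delta$ with $b\le a^*$, and set
\[
g'_j=e^{\min\{u_j,b\}}\,\tilde g_j,\qquad\text{so that}\qquad z'_j=e^{-(u_j-b)_+}.
\]
The number $a^*/\delta$ is the largest solution of the piecewise linear equation $\sum_j\lambda_j(t-u_j/\delta)_+=t$, whose coefficients are rational. All scaling factors are rational too, so the computation is exact and takes polynomial time.

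We have $C=\{j:u_j\le b\}$, which contains the original full coordinates. On $[b,b+\delta]$ the function $H_{\lambda,\tilde z}$ is linear with slope $\lambda(C)-1$. It is nonpositive at $b$ and positive at $b+\delta$, so $\lambda(C)>1$.

Now fix $x$, and put $y=\tilde g(x)$ and $y'=g'(x)$. For $a\le b$ we have $H_{\nu,y}(a)\le H_{\lambda,\tilde z}(a)\le0$. Since $b+\ln y_j=\ln y'_j+(b-u_j)_+$, for $t\ge0$ we have
\[
(b+t+\ln y_j)_+\le(t+\ln y'_j)_++(b-u_j)_+ .
\]
Summing with weights $\nu_j$ gives $H_{\nu,y}(b+t)\le H_{\nu,y'}(t)+H_{\nu,\tilde z}(b)\le H_{\nu,y'}(t)$. Therefore
\begin{equation}\label{eq:num}
\Phi_\nu(\tilde g(x))\le e^{-b}\,\Phi_\nu(g'(x)).
\end{equation}

For the denominators, note that for $t\ge0$,
\[
(a^*+t-u_j)_+=\big(t-(u_j-a^*)_+\big)_++(a^*-u_j)_+\ge(t+\ln z'_j)_++(a^*-u_j)_+ .
\]
As $H_{\lambda,\tilde z}(a^*)=0$, this gives $H_{\lambda,\tilde z}(a^*+t)\ge H_{\lambda,z'}(t)$. Therefore
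\begin{equation}\label{eq:den}
\Phi_\lambda(z)\ge\Phi_\lambda(\tilde z)\ge e^{-a^*}\Phi_\lambda(z')\ge\kappa\,e^{-b}\,\Phi_\lambda(z').
\end{equation}
Combining \eqref{eq:num}, \eqref{eq:den} and Lemma~\ref{lem:phi}(a),(b),
\[
\frac{\Phi_\nu(g'(x))}{\Phi_\lambda(z')}\ge\frac{\kappa\,\Phi_\nu(\kappa g(x))}{\Phi_\lambda(z)}\ge\frac{\Phi_{\kappa^2\nu}(g(x))}{\Phi_\lambda(z)}.\qedhere
\]
\end{proof}

\subsection{Sampling on a line}

\begin{proof}[Proof of Proposition~\ref{prop:line}]
Every kernel is $0$ or $V$. Let $B=\{j:K_j=V\}$. Admissibility gives $\lambda(B)\le1$, and for $j\in B$ we have $g_j(x)=z_j$ for every $x$. Put $\beta=1-\lambda(B\cap C)$. Then
\[
\lambda(B\setminus C)\le\beta\qquad\text{and}\qquad\lambda(C\setminus B)=\lambda(C)-1+\beta>0 .
\]
Let $h=\sum_{j\in C\setminus B}\lambda_jg_j\big/\lambda(C\setminus B)$, which is a probability distribution on $V$, and define
\[
p(x)=\sum_{j\notin B\cup C}\lambda_jg_j(x)+\Big(\lambda(C)-1+\sum_{j\in B\setminus C}\lambda_jz_j\Big)h(x).
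\]
Then $\sum_xp(x)=\sum_j\lambda_jz_j-1$, which equals $\Phi_\lambda(z)$ by Lemma~\ref{lem:phi}(c).

Fix $x$ and $b\ge0$, and write $\psi=\psi_b$. Apply Jensen's inequality to the coordinates in $C\setminus B$, and $\psi(t)\le t$ to those outside $B\cup C$. This gives
\begin{align*}
\sum_j\lambda_j\psi(g_j(x))-\psi(1)\ \le\ &\sum_{j\notin B\cup C}\lambda_jg_j(x)+(\lambda(C)-1)\,\psi(h(x))\\
&+\beta\big(\psi(h(x))-\psi(1)\big)+\sum_{j\in B\setminus C}\lambda_j\psi(z_j).
\end{align*}
Since $\psi(h(x))\le\psi(1)$ and $\beta\ge\lambda(B\setminus C)$, the second line is at most
\[
\sum_{j\in B\setminus C}\lambda_j\big(\psi(z_j)+\psi(h(x))-\psi(1)\big)\le\sum_{j\in B\setminus C}\lambda_jz_j\,h(x),
\]
by \eqref{eq:psi}. Hence the whole expression is at most $p(x)$. Taking the supremum over $b$ and using \eqref{eq:sup} completes the proof.
\end{proof}

\subsection{Decomposing the weights}

We first give a test that either certifies admissibility or finds a split.

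\begin{lemma}\label{lem:oracle}
Given $\mu\in\Q_{\ge0}^n$ with $\sum_j\mu_j\dim K_j\le d$, we can in polynomial time either correctly report that $\kappa\mu$ is admissible, or return a split for $\kappa\mu$.
\end{lemma}

\begin{proof}
Let $D=nM$. Put $w_j=\lceil\kappa\mu_jD\rceil$ if $K_j\ne0$, and $w_j=0$ otherwise. Then $w_j\le dD$. Define
\[
F(U)=\sum_jw_j\dim(K_j\cap U)-D\dim U .
\]
We have $F(0)=0$ and $F(V)\le\kappa Dd+nd-Dd=0$. If the maximum of $F$ is $0$, then $\kappa\mu$ is admissible. Otherwise a maximizer $U$ is neither $0$ nor $V$. It satisfies $F(U')-F(U)\le0$ for all $U'\ge U$, so by \eqref{eq:modular} it is a split for $\kappa\mu$.

It remains to maximize $F$. Let $w=\sum_jw_j$. If $w\le D$, the maximum is $0$, so assume $w>D$. Writing $\pi_j\colon V\to V/K_j$ for the quotient map, we have
\[
F(U)=(w-D)\dim U-\sum_jw_j\dim\pi_j(U).
\]
Consider the maps $V^{w-D}\to\bigoplus_j(V/K_j)^{w_j}$ that read one input block, apply some $\pi_j$, and write the result into one of the $w_j$ output blocks belonging to $j$. Let $\calA$ be their span. For $Z\le V^{w-D}$, let $U$ be the sum of the projections of $Z$ to the blocks. Then $Z\le U^{w-D}$ and $\calA(Z)=\bigoplus_j\pi_j(U)^{w_j}$. So $\dim Z-\dim\calA(Z)\le F(U)$, with equality when $Z=U^{w-D}$. Thus the subspace $Z$ found by Theorem~\ref{thm:iqs} yields a maximizer of $F$.
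\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decompose}]
Let $\Delta=\sum_j\lambda_j\dim K_j$, which is at most $d$. If $\kappa\lambda(C)\le1$, the trivial decomposition works. It also works if $\Delta=0$, since then every line is a split. Assume that neither case occurs.

Let $J=\{j:K_j\ne0\}$. For each $i\in J$ with $\lambda_i>0$, let $\tau^i$ be the vector that agrees with $\lambda$ outside $J$, equals $\Delta/\dim K_i$ at $i$, and is zero on $J\setminus\{i\}$. Then
\begin{equation}\label{eq:tau}
\lambda=\sum_i\frac{\lambda_i\dim K_i}{\Delta}\,\tau^i .
\end{equation}
Fix such an $i$, put $T=dM$, and walk along the points
\[
\mu^t=\lambda+\frac tT(\tau^i-\lambda),\qquad t=0,1,\dots,T.
\]
All of them satisfy $\sum_j\mu^t_j\dim K_j=\Delta$, so Lemma~\ref{lem:oracle} applies to them. A step increases only the $i$th weight, and by at most $\Delta/T\le1/M$. It decreases the other weights by a total of at most $\lambda(J)/T\le1/M$.

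Stop at the first $t\ge1$ at which $\kappa\mu^t(C)\le1$, or Lemma~\ref{lem:oracle} returns a split for $\kappa\mu^t$, or $t=T$. Call this time $t_i$, and set $\lambda^i=\mu^{t_i}$.

The preceding point $\mu=\mu^{t_i-1}$ has $\kappa\mu(C)>1$, and $\kappa\mu$ is admissible. Hence $\lambda^i(C)>1/\kappa-1/M\ge1$, and for every $U\le V$,
\[
\sum_j\kappa^2\lambda^i_j\dim(K_j\cap U)\le\kappa\,(1+1/M)\dim U\le\dim U .
\]
This proves item 1. Item 2 is immediate for the first two stopping rules. If $t_i=T$, then $K_i$ is the only nonzero kernel with positive weight. Admissibility, applied to $U=K_i$, gives $\kappa^2\lambda^i_i\le1$. So $\kappa^2\lambda^i$ is admissible for every quotient of $V$, and any line is a split.

Finally, take $p_i$ proportional to $\lambda_i\dim K_i/t_i$. Then $\sum_ip_i(\lambda^i-\lambda)$ is a multiple of $\sum_i\lambda_i\dim K_i\,(\tau^i-\lambda)$, which is zero by \eqref{eq:tau}.
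\end{proof}

\subsection{Proof of Theorem~\ref{thm:sampler}}\label{sec:samplerproof}

Let $\omega(d)=4(n+1)(2d-1)$. Fix $M=\lceil\omega(d_0)/\eta\rceil$, where $d_0$ is the dimension of the input instance, so that $\kappa^{\omega(d_0)}\ge1-\eta$. The recursive algorithm $\Sample(V,\lambda,g)$ is as follows. A call fails if any of its recursive calls fails.

\begin{enumerate}
\item If $\lambda(\{j:z_j>0\})\le1$, fail.
\item Compute $g'$, $z'$ and $C$ by Proposition~\ref{prop:rescale}.
\item If $d=1$, apply Proposition~\ref{prop:line} to $g'$ and return $x$ with probability $p(x)/\Phi_\lambda(z')$.
\item Otherwise apply Proposition~\ref{prop:decompose}. Choose $i$ with probability $p_i\Phi_{\lambda^i}(z')/\Phi_\lambda(z')$, and put $\nu=\kappa^2\lambda^i$.
\item If $\nu(C)\le1$, return $\Sample(V,\nu,g')$.
\item Otherwise let $U$ be the split for $\nu$, and put $d_1=\dim V/U$ and $\nu'=\kappa^{\omega(d_1)}\nu$.
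\begin{enumerate}
\item Let $\bar g_j$ be the push-forward of $g'_j$ to $V/(K_j+U)$. Obtain a coset $x_0+U$ from $\Sample(V/U,\nu,\bar g)$.
\item Define lists on $U/(K_j\cap U)$ by $g^{x_0}_j(v)=g'_j(x_0+v)$. Obtain $v$ from $\Sample(U,\nu',g^{x_0})$, and return $x_0+v$.
\end{enumerate}
\end{enumerate}

Since $\lambda^i(C)\ge1$, Lemma~\ref{lem:phi}(c) gives $\Phi_{\lambda^i}(z')=\sum_j\lambda^i_jz'_j-1$. So the probabilities in Step 4 are rational and sum to $1$. Every recursive call has admissible weights. In Step 6, the mass of $\bar g_j$ is $z'_j$, and the mass of $g_j^{x_0}$ is $\bar g_j(x_0+U)$.

Consider a call made in Step 5 that passes Step 1. Its new set of full coordinates contains $C$ and has $\nu$-weight greater than $1$, so it is strictly larger than $C$. Thus the recursion terminates.

\paragraph{Success probability.}
We claim that, for every $x$,
\begin{equation}\label{eq:claim}
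\Phi_\lambda(z)\Pr[x]\ge\Phi_{\kappa^{\omega}\lambda}(g(x))
\end{equation}
with $\omega=\omega(d)$. This implies the inequality in the theorem. If the call fails in Step 1, then both sides are zero for every $\omega\ge0$, by \eqref{eq:positive} and $g(x)\le z$. If $d=1$, Propositions~\ref{prop:line} and~\ref{prop:rescale} give \eqref{eq:claim} with $\omega=2\le\omega(1)$.

For $d\ge2$, we prove \eqref{eq:claim} with the exponent $\omega=\omega'+4$, where
\[
\omega'=4(n+1)(2d-2)+4(n-|C|).
\]
This suffices because $\omega'+4\le\omega(d)$. We use induction on $d$, and for fixed $d$ downward induction on $|C|$. We first show that, conditioned on the choice of $i$,
\begin{equation}\label{eq:cond}
\Phi_\nu(z')\Pr[x\mid i]\ge\Phi_{\kappa^{\omega'}\nu}(g'(x)).
\end{equation}
In Step 5 this is the inductive hypothesis, since the next call either fails in Step 1 or has a larger set $C$. In Step 6, let $d_2=\dim U$ and $\bar x=x+U$. The inductive hypothesis for the two calls gives
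\begin{align*}
\Phi_\nu(z')\Pr[\bar x\mid i]&\ge\Phi_{\nu'}(\bar g(\bar x)),\\
\Phi_{\nu'}(\bar g(\bar x))\Pr[x\mid\bar x,i]&\ge\Phi_{\kappa^{\omega(d_2)}\nu'}(g'(x)).
\end{align*}
Together these imply \eqref{eq:cond}, because $\omega(d_1)+\omega(d_2)=4(n+1)(2d-2)\le\omega'$.

Now average over $i$. Using $\Phi_{\lambda^i}(z')\ge\Phi_{\kappa^2\lambda^i}(z')$, then \eqref{eq:cond}, and then convexity,
\[
\Phi_\lambda(z')\Pr[x]=\sum_ip_i\,\Phi_{\lambda^i}(z')\Pr[x\mid i]
\ge\sum_ip_i\,\Phi_{\kappa^{\omega'+2}\lambda^i}(g'(x))
\ge\Phi_{\kappa^{\omega'+2}\lambda}(g'(x)).
\]
Here an index with $\Phi_{\lambda^i}(z')=0$ contributes zero to both sums. Proposition~\ref{prop:rescale} now gives \eqref{eq:claim} with $\omega=\omega'+4$.

\paragraph{Running time.}
The splits in one run form a binary tree with at most $2d_0-1$ nodes, and each node accounts for at most $n+1$ calls. It remains to check that the numbers stay short.

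A call multiplies the common denominator of the weights by $T\dim K_i$ and by a power of $M$ with exponent at most $\omega(d_0)+2$. No weight ever exceeds the larger of $d_0$ and its initial value.

Each list is always a scalar multiple of a push-forward of a restriction of an input list. After Step 2 its mass is zero or a power of $\kappa$. The exponent is polynomially bounded, because a nonzero value of a list decreases by at most a factor $\kappa$ per call.

So all numbers have polynomial bit length. A choice with such rational probabilities can be made from fair coins in expected polynomial time. \qed

\section{List recovery algorithm}\label{sec:alg}

\subsection{Pruning a subspace design}

\begin{theorem}\label{thm:prune}
Let $0<\rho<\sigma\le1$ and $\gamma=\sigma-\rho$. Let $V$ have dimension $r$, and let $\pi_1,\dots,\pi_n\colon V\to\F^s$ be linear maps whose kernels $K_j$ satisfy
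\[
\sum_j\dim(K_j\cap U)\le\rho n\dim U\qquad\text{for all }U\le V.
\]
Given sets $E_j\subseteq\F^s$ of size at most $\ell$, let $\calL$ be the set of $x\in V$ with $\pi_j(x)\in E_j$ for at least $\sigma n$ indices $j$. Then
\[
|\calL|\le\frac{1-\rho}{\gamma}\,\ell^{\sigma/\gamma}.
\]
Moreover, a randomized algorithm outputs a subset of $\calL$, equal to $\calL$ with probability at least $2/3$, in time $n\cdot\ell^{\sigma/\gamma}\cdot\poly(r,s,\ell,1/\gamma,\log n,\log q)$.
\end{theorem}

\begin{proof}
We may assume $r\ge1$. Define $g_j(x)=1/\ell$ if $\pi_j(x)\in E_j$, and $g_j(x)=0$ otherwise. These are weighted lists on $V/K_j$ of mass at most $1$.

\emph{List size.} For rational $\rho'\in(\rho,\sigma)$, the weights $\lambda_j=1/(\rho'n)$ are admissible. By Lemma~\ref{lem:phi}(a),(c) we have $\Phi_\lambda(z)\le1/\rho'-1$. Take $\eta$ small enough that $\Lambda=(1-\eta)\sigma/\rho'>1$. Summing the inequality of Theorem~\ref{thm:sampler} over $x\in\calL$ and using Lemma~\ref{lem:phi}(d),
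\[
|\calL|\cdot(\Lambda-1)\,\ell^{-\Lambda/(\Lambda-1)}\le1/\rho'-1 .
\]
Letting $\eta\to0$ and $\rho'\to\rho$ gives the stated bound.

\emph{Algorithm.} Put $\eta=1/\lceil8/\gamma^2\rceil$ and $N=\lceil(r^2\log_2q+2)/\eta^2\rceil$. Sample $N$ coordinates $j_1,\dots,j_N$ independently and uniformly. There are at most $q^{r^2}$ subspaces of $V$, and $|\calL|\le q^r$. By Hoeffding's inequality and a union bound, both of the following hold with probability at least $19/20$:
\begin{itemize}
\item $\sum_t\dim(K_{j_t}\cap U)\le(\rho+\eta)N\dim U$ for every $U\le V$;
\item every $x\in\calL$ agrees with at least $(\sigma-\eta)N$ of the sampled lists.
\end{itemize}
Assume that they do. Let $w=\lceil(\rho+\eta)N\rceil$, so that $w\le(\rho+2\eta)N$, and give each sampled coordinate the weight $1/w$. This defines an instance on $N$ coordinates, with $\Phi_\lambda(z)\le N/w\le1/(\rho+\eta)$.

Under $(1-\eta)\lambda$, the coordinates at which a given $x\in\calL$ agrees have weight at least $\Lambda=(\sigma-2\eta)/(\rho+2\eta)$. Since $\gamma-4\eta\ge\gamma(1-\gamma/2)$, we have
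\[
\Lambda-1\ge\frac{\gamma}{2(\rho+2\eta)}
\qquad\text{and}\qquad
\frac{\Lambda}{\Lambda-1}=\frac{\sigma-2\eta}{\gamma-4\eta}\le\frac{\sigma(1+\gamma)}{\gamma}\le\frac\sigma\gamma+1 .
\]
By Theorem~\ref{thm:sampler} and Lemma~\ref{lem:phi}(d), one run of the sampler therefore outputs $x$ with probability at least $\frac\gamma4\ell^{-\sigma/\gamma-1}$.

Run the sampler $\lceil\frac4\gamma\ell^{\sigma/\gamma+1}(r\ln q+3)\rceil$ times. Test each output against all $n$ lists, and keep the distinct outputs that lie in $\calL$. The probability of missing some member of $\calL$ is at most $e^{-3}<1/20$.

Each run takes expected time $\poly(r,s,\ell,1/\gamma,\log q)$, and each test takes time $n\cdot\poly(r,s,\ell,\log q)$. We abort if the total time exceeds $20$ times the bound on its expectation. The overall failure probability is at most $3/20$.
\end{proof}

\subsection{Algorithm and proof of the main theorem}

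The first step of the algorithm is the following result.

\begin{theorem}[{\cite[Theorem 4.4]{GHKS25}}]\label{thm:ghks}
Let $m<s$, and suppose that $\F$ has characteristic greater than $k$. There is a deterministic algorithm that, given $S$ and lists $E_\alpha$ of size at most $\ell$, outputs an affine space of polynomials of dimension at most $m$ in time $n\cdot\poly(s,\ell,\log n,\log q)$, provided $k\le sn$. This space contains every $f$ of degree less than $k$ whose agreement with the lists is at least
\[
\frac{n\ell+k}{n(s-m)}+\frac\ell m .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $m=\lceil2\ell/\eps\rceil$. Then $m\le3\ell/\eps\le3s/16$. Since $R+\eps\le1$, we also have $\ell+Rm\le3\ell/\eps$. Hence
\begin{equation}\label{eq:params}
\frac{n\ell+k}{n(s-m)}=R+\frac{\ell+Rm}{s-m}\le R+\frac{48\ell}{13\eps s}\le\rho,
\qquad\text{where }\rho=R+\frac{4\ell}{\eps s}.
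\end{equation}
As $\rho\le R+\eps/4$ and $\ell/m\le\eps/2$, the agreement required in Theorem~\ref{thm:ghks} is less than $R+\eps$. The algorithm is as follows.

\begin{enumerate}
\item Use Theorem~\ref{thm:ghks} to find an affine space $f_0+V\supseteq\calL$ of polynomials of degree less than $k$, with $\dim V\le m$. If there is none, output the empty list.
\item Encode $f_0$ and a basis of $V$. This gives the maps $\pi_\alpha(f)=\enc_s(f)|_\alpha$ on $V$ and the translated lists $E_\alpha-\enc_s(f_0)|_\alpha$.
\item Apply Theorem~\ref{thm:prune} with $\sigma=R+\eps$ and $\rho$ as above. Output $f_0+x$ for each $x$ that it returns.
\end{enumerate}

By Theorem~\ref{thm:design} and \eqref{eq:params}, every $U\le V$ satisfies
\[
\sum_{\alpha\in S}\dim(K_\alpha\cap U)\le\frac{k}{s-m}\dim U\le\rho n\dim U .
\]
So Theorem~\ref{thm:prune} applies, with $\gamma=\sigma-\rho=\eps'$. It gives correctness and the bound on $|\calL|$.

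Step 2 reduces at most $m+1$ polynomials modulo all the $(X-\alpha)^s$, which takes nearly linear time by fast simultaneous reduction \cite[Chapter 10]{vzGG}. Writing down one output polynomial takes $O(km)$ field operations. Since $\ell,m,1/\eps'\le s$ and $n\le q$, the total time is $n\cdot\ell^{(R+\eps)/\eps'}\cdot\poly(s,\log q)$.

Finally, if $s\ge16\ell/\eps^3$, then $\eps'\ge\eps(1-\eps/4)$, and so
\[
\frac{R+\eps}{\eps'}\le\frac{R+\eps}{\eps}\Big(1+\frac\eps3\Big)\le\frac R\eps+\frac43 .
\]
The factor $\ell^{4/3}$ is absorbed into $\poly(s)$.
\end{proof}

\section{Lower bounds on the list size}\label{sec:lower}

The case $m=1$ of the next proposition is the construction of Chen and Zhang \cite{CZ25}. We place several copies of it on disjoint sets of coordinates.

\begin{proposition}\label{prop:lower}
Let $a,m,t,\ell$ be positive integers with $amt\le n$, $s(a-1)t<k$, $\ell\le q$ and $m\ell^{2a}\le q^k$. For both multiplicity codes and FRS codes, there are lists of size at most $\ell$ and $m\ell^a$ distinct polynomials of degree less than $k$, each of which agrees with the lists on at least $at$ coordinates.
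\end{proposition}

\begin{proof}
Let $P_\alpha=(X-\alpha)^s$ for multiplicity codes, and $P_\alpha=\prod_{i=0}^{s-1}(X-\zeta^i\alpha)$ for FRS codes. Choose disjoint sets $T_{c,i}\subseteq S$ of size $t$ for $c\in[m]$ and $i\in[a]$, and put $T_c=\bigcup_iT_{c,i}$. Define
\[
f_{c,i}=\prod_{\alpha\in T_c\setminus T_{c,i}}P_\alpha ,
\]
which has degree $s(a-1)t<k$. Within $T_c$, the encoding of $f_{c,i}$ is nonzero exactly on $T_{c,i}$.

Fix $\Gamma\subseteq\F$ of size $\ell$. The set $G_c=\{\sum_i\beta_if_{c,i}:\beta_i\in\Gamma\}$ has $\ell^a$ elements, and their encodings take $\ell$ values at each coordinate of $T_c$. Choose polynomials $h_1,\dots,h_m$ of degree less than $k$ in turn so that the sets $h_c+G_c$ are disjoint. This is possible because fewer than $m\ell^{2a}$ choices are excluded at each step. For $\alpha\in T_c$, let $E_\alpha$ consist of the symbols of $h_c+G_c$ at $\alpha$.
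\end{proof}

\paragraph{Optimality of the running time.}
Fix $R,\eps,\ell,s$ with $R+\eps<1$. Take $m=1$, $a=\lceil R/\eps\rceil$ and $t=\lceil(R+\eps)n/a\rceil$. Since $(a-1)\eps<R$, we have $(a-1)(R+\eps)/a<R$. So the hypotheses of Proposition~\ref{prop:lower} hold for large $n$, and we obtain $\ell^{\lceil R/\eps\rceil}$ polynomials with agreement at least $R+\eps$. This proves Remark~\ref{rem:opt}.

\paragraph{The conjecture of Chen and Zhang.}
The conjecture \cite[Conjecture 3.6]{CZ25}, as restated in \cite[Conjecture 1.1]{CCSZ26}, is the following. Let $\ell,b\ge2$, $R\le(b-1)/b$ and $\xi>0$. Then for large $s$ and $n$, FRS codes of rate $R$ have fewer than $\ell^b$ codewords within relative distance
\[
\frac{\ell^b-\ell}{\ell^b}\Big(1-\frac{bR}{b-1}\Big)-\xi
\]
of any collection of lists of size $\ell$.

Take $\ell=2$, $b=6$, $R=0.401$ and $\xi=0.002$. The distance above is $\frac{62}{64}\cdot0.5188-0.002>\frac12$. Now let $n$ be any multiple of $1000$, let $s$ be arbitrary, and apply Proposition~\ref{prop:lower} with $a=5$, $m=2$ and $t=n/10$. Its hypotheses hold, since $s(a-1)t=0.4\,sn<k$. We obtain $2\cdot2^5=2^6$ codewords within relative distance $1/2$ of the lists. Hence the conjecture is false.

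\end{document}
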